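\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\pd}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\J}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Blow-up with bounded velocity]{Blow-up with bounded velocity for the planar nematic liquid crystal flow with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplified nematic liquid crystal flow in a bounded smooth planar domain. For every value of the coupling constant, every $T>0$ and any $k$ distinct points, we construct a solution that blows up at time $T$ exactly at these points, with rate $(T-t)/|\log(T-t)|^2$ and with bounded velocity. We also show that the velocity is bounded for every blow-up of this form. This removes both smallness assumptions from a theorem of Lai, Lin, Wang, Wei and Zhou, and disproves their conjecture that the velocity grows logarithmically.
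\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded smooth domain and let $\epsilon_0>0$. We study the system
\begin{equation}\label{LCF}
\begin{cases}
\pd_t v+v\cdot\na v+\na P=\Delta v-\epsilon_0\na\cdot\big(\na u\odot\na u-\frac12|\na u|^2\mathbb I_2\big),\\
\na\cdot v=0,\\
\pd_t u+v\cdot\na u=\Delta u+|\na u|^2u
\end{cases}
\quad\text{in }\Omega\times(0,T),
\end{equation}
with
\begin{equation}\label{IBC}
(v,u)|_{t=0}=(v_0,u_0),\qquad (v,u)=(0,u_0)\ \text{ on }\pd\Omega\times(0,T).
\end{equation}
The unknowns are the velocity $v$, the pressure $P$ and the orientation field $u$, which takes values in $\Sp$. Here $(\na u\odot\na u)_{ij}=\pd_iu\cdot\pd_ju$, and $\epsilon_0$ measures how strongly $u$ acts on the fluid.

For $v=0$ the last equation is the harmonic map heat flow. Struwe \cite{St85} constructed weak solutions with finitely many singular points, and Chang, Ding and Ye \cite{CDY} showed that singularities occur. Their profile is a rescaling, by a factor $\la(t)\to0$, of
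\[
W(y)=\frac1{1+|y|^2}\begin{bmatrix}2y\\|y|^2-1\end{bmatrix},\qquad y\in\R^2 .
\]
The rate $\la\sim\kappa(T-t)/|\log(T-t)|^2$ was predicted in \cite{BHK}. Rapha\"el and Schweyer \cite{RS} realized it in the corotational class, and D\'avila, del Pino and Wei \cite{DPW} did so at several points without symmetry. See \cite{WZZ} for the Landau--Lifshitz--Gilbert equation. In another direction, Topping \cite{To} and Liu and Yang \cite{LY} studied flows with small anti-holomorphic energy. For these flows Song and Waldron \cite{SW} proved that $\bar\pd u$ remains bounded at a singularity; He, Li and Song \cite{HLS} recently refined their analysis.

System \eqref{LCF} is Lin's simplification \cite{Lin} of the Ericksen--Leslie model. Global weak solutions in dimension two are due to Lin, Lin and Wang \cite{LLW} and Hong \cite{Ho}, and their uniqueness to Lin and Wang \cite{LW}. Wang and Xu \cite{WX} extended Topping's rigidity theorem to the flow on $\Sp$. Three-dimensional singularities were found in \cite{HLLW}. The closest work to ours is that of Lai, Lin, Wang, Wei and Zhou \cite{LLWWZ}. Assuming that \emph{both $\epsilon_0$ and $T$ are small}, they used inner--outer gluing to construct solutions of \eqref{LCF}--\eqref{IBC} that blow up at $k$ given points. Their bound for $|v|$ is of order $\la^{\nu-1}$ with $\nu<1$, and they conjectured that $\|v(\cdot,t)\|_{L^\infty}\sim|\log(T-t)|$ (Remark 1.1 of the arXiv version).

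Our first result has no restriction on $\epsilon_0$ or $T$. Let $Q_\omega$ be the rotation by the angle $\omega$ about the vertical axis.

\begin{theorem}\label{thm1}
Let $\epsilon_0>0$ and $T>0$ be arbitrary, and let $q_1,\dots,q_k\in\Omega$ be distinct. There are smooth data $(v_0,u_0)$, with $v_0\not\equiv0$, for which the solution of \eqref{LCF}--\eqref{IBC} exists on $[0,T)$ and blows up at time $T$ exactly at $q_1,\dots,q_k$. There are $u_*\in H^1(\Omega)\cap C(\bar\Omega)$, constants $\kappa_j>0$, constant rotations $Q_j=Q_{\omega_j}$ and continuous functions $\la_j,\xi_j$ such that, as $t\to T$,
\begin{equation}\label{expansion}
u(x,t)-u_*(x)-\sum_{j=1}^kQ_j\Big[W\Big(\frac{x-\xi_j(t)}{\la_j(t)}\Big)-W(\infty)\Big]\to0\quad\text{in }H^1(\Omega)\cap L^\infty(\Omega),
\end{equation}
\[
\la_j(t)=\kappa_j\frac{T-t}{|\log(T-t)|^2}(1+o(1)),\qquad \xi_j(t)=q_j+O(T-t).
\]
In particular $|\na u|^2dx\rightharpoonup|\na u_*|^2dx+8\pi\sum_j\de_{q_j}$. Moreover,
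\[
\sup_{\Omega\times(0,T)}|v|<\infty .
\]
\end{theorem}

The bound for $v$ is not special to our construction.

\begin{theorem}\label{thm2}
Let $\epsilon_0>0$, and let $(v,u)$ be any solution of \eqref{LCF}--\eqref{IBC} on $[0,T)$, $T<\infty$, with smooth data.
\begin{itemize}
\item[(i)] Let $q\in\Omega$, and suppose that for one choice of sign
\[
\lim_{R\to0}\limsup_{t\to T}\int_{B_R(q)}|\pd_1u\pm u\times\pd_2u|^2\,dx=0 .
\]
Then $v$ and $\pd_1u\pm u\times\pd_2u$ are bounded in $B_R(q)\times(0,T)$ for some $R>0$.
\item[(ii)] Suppose that \eqref{expansion} holds for some $u_*\in H^1(\Omega)\cap C(\bar\Omega)$, $Q_j=Q_j(t)\in SO(3)$, $\la_j(t)\to0$ and $\xi_j(t)\to q_j$, where the $q_j\in\Omega$ are distinct. Then $v$ is bounded in $\Omega\times(0,T)$.
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Part \textup{(ii)} covers the solutions of \cite{LLWWZ}, so their conjecture is false. Part \textup{(i)} puts no restriction on the number, degrees or rates of the bubbles at $q$. We do not treat boundary singularities, or bubbles of opposite orientations at one point.
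\item In \cite{LLWWZ} the bubbles are centered at $q_j$, and the stated bound for $v$ tends to zero away from these points as $t\to T$. We claim neither property. The fluid may transport our bubbles, and $|\xi_j-q_j|$ may exceed $\la_j$.
\end{itemize}
\end{remark}

We do not use gluing or linearize at $W$. We work with the pair $(v,b)$, where $b=\pd_1u+u\times\pd_2u$. In the equation for $|b|^2+\epsilon_0^{-1}|v|^2$ the coupling cancels up to a divergence, whatever the value of $\epsilon_0$. The integrated form of this fact appears in \cite{WX}. The remaining flux is critical at the scale of a bubble and prevents the use of the maximum principle. We show that its effect is summable over dyadic scales. This gives an $\ve$-regularity theorem for $(v,b)$ that allows $\na u$ to concentrate, extending the one in \cite{SW} to the coupled system. The proof uses backward heat kernels as in \cite{St88} and uniformly local energies as in \cite{LR}.

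Once $b$ is bounded, the Carleman similarity principle (see \cite{FHS}) splits $u$ into a bubble and a remainder bounded in $W^{1,8}$. Then $b$ behaves like a solution of the heat equation outside a small absorbing disc, and the flux into the disc determines $\dot\la$. This resembles the melting problem of \cite{HR}. We finish with a finite-dimensional topological argument, in the spirit of \cite{MZ}.

Section \ref{sec2} collects identities and local estimates. Section \ref{sec3} proves Theorem \ref{thm2}, and Section \ref{sec4} proves Theorem \ref{thm1}.

\medskip
\noindent\textbf{Notation.} We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. Constants may depend on $\epsilon_0$. We identify $x$ with $z=x_1+ix_2$, set $B_R=B_R(0)$ and $u_i=\pd_iu$, and denote the standard basis of $\R^3$ by $\e_1,\e_2,\e_3$. The heat kernel is $G_s(x)=(4\pi s)^{-1}e^{-|x|^2/4s}$, and $\Delta^{-1}$ is the Newtonian potential. We fix a radial $0\le\theta\in C_c^\infty(B_{1/2})$ of integral one and put $\theta_s=s^{-2}\theta(\cdot/s)$.

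\section{The anti-holomorphic part of the flow}\label{sec2}

A solution on $[0,T)$ is understood to lie in $W^{2,1}_p(\Omega\times(0,T'))$ for all $p<\infty$ and $T'<T$. It is smooth for $t>0$, and $v,\na u$ are continuous up to $t=0$. We use the following standard local theory, which follows for every $\epsilon_0$ from maximal $L^p$ regularity \cite{So} and the contraction principle; see also \cite{LLW,LW}. Smooth data with $\na\cdot v_0=0$ and $v_0|_{\pd\Omega}=0$ give a unique solution on a maximal interval $[0,T_*)$. The time $T_*$ is lower semicontinuous in $(v_0,u_0)\in C^2(\bar\Omega)$, and $(v,u)(t)\in C^1(\bar\Omega)$ depends continuously on $t<T_*$ and the data. A solution that lies in $W^{2,1}_p(\Omega\times(0,T))$ for all $p<\infty$ extends beyond $T$.

The system is invariant under $(v,u)\mapsto(sv,u)(sx,s^2t)$ and under orthogonal transformations of $u$.

\subsection{Basic identities}
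Set
\begin{gather*}
b=u_1+u\times u_2,\qquad \J=u\cdot(u_1\times u_2),\qquad \tau=\Delta u+|\na u|^2u,\\
\sigma=\na u\odot\na u-\tfrac12|\na u|^2\mathbb I_2,\qquad F=v\otimes v+\epsilon_0\sigma,\qquad X=(v,b).
\end{gather*}
We have $u\times b=u\times u_1-u_2$, $u_1\times u_2=\J u$, $2\sigma_{11}=-2\sigma_{22}=(u_1-u\times u_2)\cdot b$ and $\sigma_{12}=u_2\cdot b$. Direct computation then gives
\begin{gather}
|b|^2=|\na u|^2-2\J,\qquad|\sigma|\lesssim|\na u||b|,\label{alg}\\
\Delta u+2u_1\times u_2=\pd_1b-\pd_2(u\times b),\label{Hsys}\\
\pd_tu=\pd_1b-\pd_2(u\times b)+|b|^2u-\pd_i(v_iu),\label{ut}\\
\pd_t\J=\pd_1\big(u\cdot(\pd_tu\times u_2)\big)+\pd_2\big(u\cdot(u_1\times\pd_tu)\big).\label{Jt}
\end{gather}
By \eqref{Jt}, $\int_\Omega\J$ is constant. The energy law therefore reads
\begin{equation}\label{energy}
\frac d{dt}\int_\Omega\big(|\na u|^2+\epsilon_0^{-1}|v|^2\big)=\frac d{dt}\int_\Omega\big(|b|^2+\epsilon_0^{-1}|v|^2\big)=-2\int_\Omega\big(|\tau|^2+\epsilon_0^{-1}|\na v|^2\big).
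\end{equation}
In particular $v\in L^4(\Omega\times(0,T))$, by Ladyzhenskaya's inequality.

Let $D_i$ be the tangential part of $\pd_i$, and let $J=u\times$. Then $[D_1,D_2]=-\J J$, so
\begin{equation}\label{weitz}
\tau=(D_1-JD_2)b,\qquad(D_1+JD_2)(D_1-JD_2)=D_1^2+D_2^2-\J .
\end{equation}
The part $\tau$ of $\pd_tu$ contributes $2b\cdot(D_1+JD_2)\tau=\Delta|b|^2-2|Db|^2-2\J|b|^2$ to $\pd_t|b|^2$, as in \cite{LY}. The part $-v\cdot\na u$ contributes $-v\cdot\na|\na u|^2-2\sigma:\na v$ to $\pd_t|\na u|^2$, and $-v\cdot\na\J$ to $\pd_t\J$. Hence
\begin{equation}\label{bochner}
(\pd_t+v\cdot\na-\Delta)|b|^2+2|Db|^2+|\na u|^2|b|^2=|b|^4-2\sigma:\na v .
\end{equation}
Note also that $|\na b|^2\le|Db|^2+|\na u|^2|b|^2$.

\subsection{A local energy inequality}
Consider a solution in $B_3$, and fix $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. With $R_i$ the Riesz transforms, put
\begin{gather*}
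\tilde v=\na^\perp\Delta^{-1}(\chi\curl v),\qquad \Pi=R_iR_j(\chi F_{ij}),\\
e=|b|^2+\epsilon_0^{-1}|\tilde v|^2,\qquad\mathcal D=|\na\tilde v|^2+|\na b|^2+|\na u|^2|b|^2 .
\end{gather*}

\begin{lemma}\label{lem-local}
In $B_1$ we have $\na\cdot\tilde v=0$ and
\begin{gather}
\pd_t\tilde v-\Delta\tilde v=-\na\cdot F-\na\Pi+f,\label{vtilde}\\
|v-\tilde v|+|\na(v-\tilde v)|\lesssim\|v\|_{L^1(B_3)},\qquad|f|\lesssim\|v\|_{L^1(B_3)}+\|F\|_{L^1(B_3)}.\label{hf}
\end{gather}
Moreover, with $\Gamma=-|b|^2v-2\epsilon_0^{-1}(F\tilde v+\Pi\tilde v)$ and some $c_0>0$,
\begin{equation}\label{localenergy}
(\pd_t-\Delta)e+c_0\mathcal D\le\na\cdot\Gamma+C\big(|X|^4+|\na(v-\tilde v)|^2+|f||\tilde v|\big).
\end{equation}
\end{lemma}

\begin{proof}
The Helmholtz decomposition of $\chi v$ gives
\[
\chi v-\tilde v=\na\Delta^{-1}(\na\chi\cdot v)+\na^\perp\Delta^{-1}(\na^\perp\chi\cdot v).
\]
The vorticity equation gives $(\pd_t-\Delta)(\chi\curl v)=-\curl\na\cdot(\chi F)+g$. Here $g$ is a sum of spatial derivatives of products of $v$ or $F$ with derivatives of $\chi$. Apply $\na^\perp\Delta^{-1}$. Since $\na\chi=0$ in $B_2$, we obtain \eqref{vtilde} and \eqref{hf}. By \eqref{vtilde},
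\[
(\pd_t-\Delta)|\tilde v|^2+2|\na\tilde v|^2=2F:\na\tilde v-2\na\cdot(F\tilde v+\Pi\tilde v)+2f\cdot\tilde v .
\]
Divide by $\epsilon_0$ and add \eqref{bochner}. The terms $2\epsilon_0^{-1}F:\na\tilde v-2\sigma:\na v$ reduce to $2\epsilon_0^{-1}v\otimes v:\na\tilde v-2\sigma:\na(v-\tilde v)$. Now use \eqref{alg} and Young's inequality.
\end{proof}

\subsection{Regularity away from the concentration points}

\begin{lemma}\label{lem-reg}
There is $\ve_1=\ve_1(\Omega)>0$ with the following property. Let $(v,u)$ be a solution on $[0,T)$, $T<\infty$, and let $\Sigma\subset\Omega$ be finite. Suppose that $X$ is bounded near $\Sigma$ up to time $T$. Suppose also that each point of $\bar\Omega\setminus\Sigma$ has a neighborhood $O$ with $\limsup_{t\to T}\int_{O\cap\Omega}|\na u|^2<\ve_1$. Then $v$ is bounded in $\Omega\times(0,T)$, and $u(t)$ converges in $C^1_{loc}(\bar\Omega\setminus\Sigma)$ as $t\to T$. If $\Sigma=\emptyset$, the solution extends beyond $T$.
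\end{lemma}

\begin{proof}
Let $\zeta$ be a cutoff supported in such an $O$. The embedding $W^{1,1}\subset L^2$ and the elliptic $H^2$ estimate give, for $t$ near $T$,
\[
\int\zeta^2|\na u|^4\le C_\Omega\ve_1\int\zeta^2|\Delta u|^2+C=C_\Omega\ve_1\int\zeta^2\big(|\tau|^2+|\na u|^4\big)+C .
\]
For small $\ve_1$, \eqref{energy} gives $\na u\in L^4(K\times(0,T))$ for every compact $K\subset\bar\Omega\setminus\Sigma$.

Let $A_S$ be the Stokes operator and $\mathbb P$ the Leray projection. The Dirichlet operators $\na e^{t\Delta}$ and $e^{-tA_S}\mathbb P\na\cdot{}$ map $L^s(\Omega)$ to $L^p(\Omega)$ with norm $\lesssim t^{-1/2-1/s+1/p}$ for $1<s\le p\le\infty$, $s<\infty$ (see \cite{Gi}). By the Hardy--Littlewood--Sobolev inequality, their Duhamel integrals map $L^s_{x,t}$ to $L^p_{x,t}$ when $4<p<\infty$ and $1/s=1/p+1/4$. They also map $L^p_tL^2_x$ to $L^p_{x,t}$, and $L^p_{x,t}$ to $L^\infty_{x,t}$.

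The function $w=\zeta(u-u_0)$ vanishes on $\pd\Omega$ and satisfies $|\pd_tw-\Delta w|\lesssim\beta|\na w|+\beta+1$, where $\beta=(|v|+|\na u|)1_{\supp\zeta}\in L^4_{x,t}$. Work on $(t_0,t')$, $t'<T$, with $t_0$ so close to $T$ that $\|\beta\|_{L^4}$ is small. The term $\beta|\na w|$ is then absorbed. Letting $t'\to T$, we get $\na u\in L^p(K\times(0,T))$ for all $p<\infty$. Near $\Sigma$ we have $|\sigma|\lesssim|\na u|$, so $\sigma\in L^p_tL^2_x$ on all of $\Omega$. Absorbing $v\otimes v$ in the same way, we find $v\in L^p(\Omega\times(0,T))$ for all $p<\infty$.

Choose cutoffs $\chi_1,\chi_2\in C_c^\infty(\Omega)$ supported where $X$ is bounded, with $\chi_1=1$ near $\Sigma$ and $\chi_2=1$ near $\supp\chi_1$. Solve
\[
(\pd_t-\Delta)\Psi=-\Delta^{-1}\curl\na\cdot(\chi_1F)\ \text{ in }\R^2,\qquad\Psi(0)=0 .
\]
The right side is bounded in $L^2$ and harmonic off $\supp\chi_1$. Thus $\Psi$ and its spatial derivatives are bounded on $\supp\na\chi_2$. It follows that $v-\na^\perp(\chi_2\Psi)$ solves the no-slip Stokes system with force $-\na\cdot((1-\chi_1)F)$ plus a bounded term. As $(1-\chi_1)F\in L^p_{x,t}$ for all $p<\infty$, this field is bounded. Hence $v$ is bounded.

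Now $u\in W^{2,1}_p(K\times(0,T))$ for all $p<\infty$, which gives the convergence. If $\Sigma=\emptyset$, maximal regularity also gives $v\in W^{2,1}_p(\Omega\times(0,T))$, and the solution extends.
\end{proof}

\section{Boundedness of the velocity field}\label{sec3}

The key to both theorems is the next estimate, in which $\na u$ need not be small.

\begin{prop}\label{prop-eps}
For each $E>0$ there are $\ve_*,C_*>0$, depending only on $E$ and $\epsilon_0$, with the following property. Suppose that a solution in $\overline{B_R}\times[t_0,t_1]$ satisfies, for some $\ve\le\ve_*$,
\[
\sup_t\int_{B_R}|\na u|^2\le E,\qquad\sup_t\|X(t)\|_{L^2(B_R)}\le\ve,\qquad R\|X(t_0)\|_{L^\infty(B_R)}\le\ve .
\]
Then $|X|\le C_*\ve/R$ in $B_{R/2}\times[t_0,t_1]$.
\end{prop}

In the next two lemmas, $(v,u)$ is a solution in $B_3\times[-r_0^2,0]$, $0<r_0\le1$, with
\[
|X|\le M\le1,\qquad\sup_t\int_{B_3}|\na u|^2\le E .
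\]
Constants depend only on $E$ and $\epsilon_0$.

\subsection{Summability over scales}
Define
\[
\mu(R)=R^{-1/3}\sup\big\{\|\na u(t)\|_{L^{3/2}(B_R(y)\cap B_1)}:\ y\in\R^2,\ -\min(R,r_0)^2\le t\le0\big\}.
\]

\begin{lemma}\label{lem-dini}
We have $\sum_{R\in2^{\mathbb Z}r_0}\mu(R)\lesssim1$.
\end{lemma}

\begin{proof}
We use the Lorentz space form of Wente's estimate \cite[Theorem 3.4.1]{He}. If $\Delta w=\pd_1f\pd_2g-\pd_2f\pd_1g$ in a disc and $w=0$ on its boundary, then $\|\na w\|_{L^{2,1}}\lesssim\|\na f\|_{L^2}\|\na g\|_{L^2}$. By \eqref{Hsys}, $\Delta u(0)$ is a sum of such Jacobians and the divergence of a bounded field. The latter contributes a gradient bounded in $L^4(B_1)$. Hence $\|\na u(0)\|_{L^{2,1}(B_1)}\lesssim1$.

Let $f^*$ be the decreasing rearrangement of $1_{B_1}|\na u(0)|$. Summing over $R,R'\in2^{\mathbb Z}r_0$, we get
\[
\sum_RR^{-1/3}\sup_y\|\na u(0)\|_{L^{3/2}(B_R(y)\cap B_1)}\lesssim\sum_RR^{-1/3}\sum_{R'\le R}R'^{4/3}f^*(R'^2/4)\lesssim\sum_{R'}R'f^*(R'^2/4)\lesssim1 .
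\]

It remains to compare different times. For $R\ge1/2$ simply use $\mu(R)\lesssim R^{-1/3}$. Let $R<1/2$, let $B_R(y)$ meet $B_1$, and put $d=u(t)-u(0)$ with $|t|\le\min(R,r_0)^2$. By \eqref{ut}, $d=\na\cdot O(R^2)+O(R^2)$. Thus $|\na\theta_s*d|\lesssim R^2s^{-2}$ in $B_R(y)$ for $s\le R$.

Next, $d-\theta_s*d=k_s*\Delta d$, where $k_s=\Delta^{-1}(\de_0-\theta_s)$ is supported in $B_s$. We have $\|\na k_s\|_{L^{3/2}}\lesssim s^{1/3}$, and convolution with $\na^2k_s$ is bounded on $L^{3/2}$ uniformly in $s$. By \eqref{Hsys}, $\Delta d$ is a function bounded in $L^1$ plus the divergence of a bounded field. Therefore
\[
R^{-1/3}\|\na d\|_{L^{3/2}(B_R(y))}\lesssim R^3s^{-2}+(s/R)^{1/3}+R .
\]
The choice $s=R^{10/7}$ gives the summable bound $R^{1/7}$.
\end{proof}

\subsection{A mean value inequality}

\begin{lemma}\label{lem-mean}
With all norms taken over $B_3$,
\[
|X(0,0)|\lesssim\min\big\{r_0^{-1}\|X(-r_0^2)\|_{L^2},\|X(-r_0^2)\|_{L^\infty}\big\}+\sup_t\|v(t)\|_{L^2}+Mr_0^{1/4}.
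\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta(0)=1$, and put $\Xi=\zeta\,(\epsilon_0^{-1/2}\tilde v,b)$, so that $|\Xi|^2=\zeta^2e$. We have $\|F\|_{L^2(B_3)}+\|\Pi\|_{L^2}\lesssim M$, and $|\tilde v|+|\na(v-\tilde v)|+|f|\lesssim M$ in $B_1$. The commutator $[\zeta,R_iR_j]$ has kernel $O(|x-y|^{-1})$ and so maps $L^2(B_3)$ to $L^4(B_1)$. Thus $\zeta\Pi-\epsilon_0R_iR_j(\zeta\sigma_{ij})$ is $O(M)$ in $L^4(B_1)$. Multiplying \eqref{localenergy} by $\zeta^2$, we obtain in $\R^2$
\begin{equation}\label{Xi}
(\pd_t-\Delta)|\Xi|^2+c|\na\Xi|^2\le\na\cdot(\Gamma_0+\Gamma_1)+g,
\end{equation}
where $\|\Gamma_1\|_{L^4}+\|g\|_{L^2}\lesssim M^2$ and
\[
|\Gamma_0|\lesssim\big(|\zeta\sigma|+|R_iR_j(\zeta\sigma_{ij})|\big)|\Xi|,\qquad|\zeta\sigma|\lesssim1_{B_1}|\na u||\Xi| .
\]

Let $r_n=2^{-n}r_0$ and
\[
m_n=\big\|G_{r_n^2}*|\Xi|^2(-r_n^2)\big\|_{L^\infty},\qquad\mu_n=\sum_{i\ge0}2^{-i/6}\mu(2^ir_n).
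\]
By Lemma \ref{lem-dini}, $\sum_n\mu_n\lesssim1$. We claim that
\begin{equation}\label{iter}
m_{n+1}\le(1+C\mu_n)\tilde m_n,\qquad\tilde m_n:=m_n+CM^2r_n^{1/2}.
\end{equation}
This gives $e(0,0)\le\liminf m_n\lesssim m_0+M^2r_0^{1/2}$, and the lemma follows from \eqref{hf}.

Test \eqref{Xi} with $G=G_{-t}(x-y)$, starting at $t=-r_n^2$. Up to $t=-r_{n+1}^2$, the terms $\Gamma_1$ and $g$ contribute $O(M^2r_n^{1/2})$. Replace $\Xi$ by $\Xi(r_nx,r_n^2t)$, and multiply the rescaled $\sigma$ and $\Gamma_0$ by $r_n$. For $-1\le t\le-1/4$ and every $y$ we get
\begin{equation}\label{tested}
\int|\Xi|^2G(t)+c\int_{-1}^t\!\int|\na\Xi|^2G\le\tilde m_n+\int_{-1}^t\!\int|\Gamma_0||\na G| .
\end{equation}
Now $|\zeta\sigma|\lesssim a|\Xi|$, where $a=r_n(1_{B_1}|\na u|)(r_nx,r_n^2t)$ satisfies $\|a\|_{L^{3/2}(B_R(y))}\le R^{1/3}\mu(Rr_n)$ for $R\ge1$.

Let $\square_\nu$, $\nu\in\mathbb Z^2$, be the unit lattice squares. Put $\Xi_\nu=\|\Xi\|_{L^6(\square_\nu)}$, $a_\nu=\|a\|_{L^{3/2}(\square_\nu)}$, and
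\[
K(t)=\sup_\nu\Big(\sup_{-1\le s\le t}\int_{\square_\nu}|\Xi(s)|^2+\int_{-1}^t\!\int_{\square_\nu}|\na\Xi|^2\Big).
\]
Use the $L^{6/5}$ boundedness of $R_iR_j$ on adjacent squares and the decay of its kernel on the others. With $\langle\nu\rangle=1+|\nu|$ this gives
\[
\int_{\square_\nu}|\Gamma_0|\lesssim\Xi_\nu\sum_{\nu'}\frac{a_{\nu'}\Xi_{\nu'}}{\langle\nu-\nu'\rangle^2}\le\Xi_\nu\Big(\sum_{\nu'}\frac{a_{\nu'}^2}{\langle\nu-\nu'\rangle}\Big)^{1/2}\Big(\sum_{\nu'}\frac{\Xi_{\nu'}^2}{\langle\nu-\nu'\rangle^3}\Big)^{1/2}.
\]
Split the first sum on the right into dyadic rings and use $\ell^{3/2}\subset\ell^2$. Its square root is $\lesssim\sum_i2^{-i/2}2^{i/3}\mu(2^ir_n)=\mu_n$. Hence
\[
\int_{\square_\nu}|\Gamma_0|\lesssim\mu_n\sum_{\nu'}\langle\nu-\nu'\rangle^{-3}\Xi_{\nu'}^2 .
\]
The inequality $\|\Xi\|_{L^6}^2\lesssim\|\Xi\|_{L^2}^{2/3}\|\Xi\|_{H^1}^{4/3}$ on $\square_\nu$ now shows that, uniformly in $y$,
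\begin{equation}\label{flux}
\int_{-1}^t\!\int|\Gamma_0||\na G|\lesssim\mu_nK(t)^{2/3}\Big(\int_{-1}^tK\Big)^{1/3}.
\end{equation}
Take for $y$ in \eqref{tested} the centers of the squares. Young's inequality gives $K(t)\lesssim\tilde m_n+\mu_n^3\int_{-1}^tK$. Since $\mu_n\lesssim1$, Gronwall's lemma gives $K\lesssim\tilde m_n$. Inserting this in \eqref{flux} and \eqref{tested} at $t=-1/4$ proves \eqref{iter}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-eps}]
Let $N$ be the maximum of $(R-|x|)|X(x,t)|$, attained at $(\bar x,\bar t)$. We may assume that $N>0$ and $\bar t>t_0$. Put $d=R-|\bar x|$, and rescale the solution about $(\bar x,\bar t)$ by $s=\frac d6\min(1,1/N)$. The new solution satisfies $|X|\le M:=\frac13\min(N,1)$ in $B_3$, and $|X(0,0)|=M/2$.

Fix $r_1$ so small that the last term in Lemma \ref{lem-mean}, including its constant, is at most $M/4$ for $r_0\le r_1$. If the rescaled time interval contains $[-r_1^2,0]$, apply that lemma with $r_0=r_1$ and the $L^2$ norm. Otherwise apply it from the initial time with the $L^\infty$ norm. In both cases $\min(N,1)\le C\ve$. For $\ve_*<1/C$ this means $N\le C\ve$.
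\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
(i) Replacing $u$ by $-u$ if necessary, we take the sign $+$. After translating and rescaling, we may assume that $q=0$, that $B_4\subset\Omega$, and that $\int_{B_4}|b|^2$ is as small as we like for $t$ near $T$. Let $\zeta\in C_c^\infty(B_4)$ equal $1$ on $B_3$. Integrating by parts with \eqref{weitz} and \eqref{alg}, in the manner of \cite{To}, we find
\[
\int|D(\zeta b)|^2+\frac12\int\zeta^2|\na u|^2|b|^2\le2\int|\tau|^2+\frac12\int\zeta^2|b|^4+C .
\]
Since $\int\zeta^2|b|^4\lesssim\int_{B_4}|b|^2\,\big(\int|D(\zeta b)|^2+1\big)$, the quartic term is absorbed. By \eqref{energy}, $F\in L^2(B_3\times(0,T))$.

Lemma \ref{lem-local} now gives $\tilde v\in L^2(0,T;H^1(B_1))$ and $\pd_t\tilde v\in L^2(0,T;H^{-1}(B_1))$. Hence $\tilde v\in C([0,T];L^2(B_{1/2}))$. As $v-\tilde v$ is bounded, $\sup_t\|v(t)\|_{L^2(B_R)}\to0$ when $R\to0$. We can therefore choose first $t_0<T$, and then $R$, so that Proposition \ref{prop-eps} applies on $[t_0,t_1]$ for every $t_1<T$.

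(ii) Near $q_j$ write $u=U_j+\psi$, where $U_j=Q_jW((x-\xi_j)/\la_j)$. Let $t\to T$ and then $R\to0$. By \eqref{expansion}, $\|\na\psi\|_{L^2(B_R(q_j))}$ and the oscillation of $\psi$ on $B_R(q_j)$ tend to zero. Since $|U_j+\psi|=1$ and $U_j(B_R(q_j))$ exhausts $\Sp$ up to a point, $\|\psi\|_{L^\infty(B_R(q_j))}$ also tends to zero. From $\pd_1W-W\times\pd_2W=0$ we get
\[
|u_1-u\times u_2|\le|\psi||\na U_j|+2|\na\psi| .
\]
So (i) applies at each $q_j$. Away from these points $u(t)$ converges locally in $H^1$, and Lemma \ref{lem-reg}, applied to $-u$, concludes the proof. \qed

\section{Construction of the blow-up solution}\label{sec4}

By scaling we assume that the closed balls of radius $8$ about the $q_j$ are disjoint and lie in $\Omega$. Fix a nonzero divergence-free field $V\in C_c^\infty(\Omega;\R^2)$. The only small parameter will be the amplitude $\de>0$ of the data away from the bubbles. From now on constants may depend on $\Omega,T,\epsilon_0,V$ and the $q_j$, but not on $\de$ or on time.

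\subsection{Initial data and parameter functions}
For $w\in\C\cup\{\infty\}$ and $p\ne0$ put
\[
S(w)=\frac1{1+|w|^2}\begin{bmatrix}2w\\1-|w|^2\end{bmatrix},\qquad U_{c,p,\xi}(z)=S\Big(c-\frac p{z-\xi}\Big).
\]
If $u=S(w)$, then $|b|=4|\pd_{\bar z}w|/(1+|w|^2)$. Thus $b=0$ for $U_{c,p,\xi}$. Define
\[
r=\sqrt{\frac{T-t}T},\qquad\ell=\log\frac1{\de^2r^2},\qquad\ell_0=\log\frac1{\de^2},\qquad a_*=\frac{\de\ell_0}\ell,\qquad\la_*=\frac{(T-t)a_*}\ell,\qquad\rho=\de\ell r^2 .
\]
We give $\C^{3k}$ the maximum norm and let $\mathcal P$ be its closed unit ball. For $y=(y_j^1,y_j^2,y_j^3)_{j\le k}\in\mathcal P$ put
\[
p_j^0=\la_*(0)(1+y_j^1/2),\qquad\xi_j^0=q_j+\rho(0)y_j^2,\qquad c_j^0=\de y_j^3 .
\]
Our data are
\begin{equation}\label{data}
v_0=\de^2V,\qquad u_0=S(w_0),\qquad w_0=\frac\de4\bar z+H(z)-\sum_{j=1}^k\frac{p_j^0}{z-\xi_j^0}.
\end{equation}
Here $H$ is the polynomial of degree less than $k$ for which $w_0+p_j^0/(z-\xi_j^0)$ equals $c_j^0$ at $\xi_j^0$, for each $j$. Its coefficients are $O(\de)$. The map $u_0$ is smooth, depends continuously on $y$, and has uniformly bounded energy. Also $|b|\le\de$ at $t=0$, and $|u_0-\e_3|+|\na u_0|\lesssim\de$ outside $\bigcup_jB_{1/2}(q_j)$. Let $T_*(y)$ be the lifespan of the solution.

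\begin{lemma}\label{lem-dec}
Let $\de$ be small, $y\in\mathcal P$ and $t<\min(T,T_*(y))$. Then
\begin{equation}\label{basic}
|X|\lesssim\de\ \text{ in }B_4(q_j),\qquad\|u-\e_3\|_{H^1(\Omega\setminus\bigcup_jB_1(q_j))}\lesssim\de .
\end{equation}
There are continuous functions $c_j$, $p_j\neq0$, $\xi_j$ of $(t,y)$ such that in $B_3(q_j)$, with $\la_j=|p_j|$,
\begin{equation}\label{dec}
u=U_{c_j,p_j,\xi_j}+\phi_j,\qquad\|\na\phi_j\|_{L^8}\lesssim\de,\qquad|\phi_j|\lesssim\de(|x-\xi_j|+\la_j)^{3/4}.
\end{equation}
At $t=0$,
\begin{equation}\label{initial}
|c_j-c_j^0|+\frac{|p_j-p_j^0|+|\xi_j-\xi_j^0|}{|p_j^0|}\lesssim\de|p_j^0|^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{energy}, $\|X\|_{L^\infty_tL^2_x}+\|\tau\|_{L^2_{x,t}}\lesssim\de$. Proposition \ref{prop-eps} in $B_8(q_j)$ gives the first bound in \eqref{basic}. Hence $\|\pd_tu\|_{L^2_tL^2(B_1(q_j))}\lesssim\de$. Let $\zeta$ vanish in each $B_{1/2}(q_j)$ and equal $1$ outside $\bigcup_jB_1(q_j)$. By \eqref{alg} and \eqref{Jt},
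\[
\sup_t\|\zeta\na u\|_{L^2}^2\lesssim\de^2+\de\sup_t\|\zeta\na u\|_{L^2}.
\]
With Poincar\'e's inequality and the boundary condition, this gives the second bound.

Fix $j$ and $t$, and take $q_j=0$. Identify $\Sp$ with $\C P^1$ by $[f_0:f_1]\mapsto S(f_1/f_0)$, so that $GL_2(\C)$ acts on $\Sp$ by M\"obius maps. Lift $u$ on $B_4$ to a unit vector $f\in\C^2$. The matrix $\mathcal A=(I-ff^*)(\pd_{\bar z}f)f^*$ is independent of the lift, and $|\mathcal A|=|b|/4\lesssim\de$.

Let $\mathcal C:L^\infty(B_4)\to W^{1,8}(B_4)$ be the Cauchy transform. The equation $g=I+\mathcal C(\mathcal Ag)$ has a unique solution, with $\pd_{\bar z}g=\mathcal Ag$ and $\|g-I\|_{W^{1,8}}\lesssim\de$. Since
\[
\pd_{\bar z}(g^{-1}f)=(f^*\pd_{\bar z}f)\,g^{-1}f,
\]
the map $h=g^{-1}\cdot u$ is holomorphic.

By \eqref{basic}, $\|h-\e_3\|_{H^1(B_4\setminus B_1)}\lesssim\de$. Small energy regularity for harmonic maps \cite{SU} gives $|h-\e_3|\lesssim\de$ for $3/2\le|z|\le7/2$. As $|u-h|\lesssim\de$, the maps $u$ and $h$ have the same degree on $B_3$ over $-\e_3$. This degree is independent of $t$ and equals $1$ at $t=0$. Thus
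\[
h=S\Big(H_0(z)-\frac{\hat p}{z-\hat\xi}\Big),\qquad\hat p\ne0,\quad|\hat\xi|\le3/2,
\]
with $H_0$ holomorphic. Cauchy's formula gives $|\hat p|+\|H_0\|_{C^1(B_3)}\lesssim\de$. Absorbing the translation $w\mapsto w+H_0(z)$ into $g$, we obtain
\[
u(z)=\hat g(z)\cdot U_{0,\hat p,\hat\xi}(z),\qquad\|\hat g-I\|_{W^{1,8}(B_3)}\lesssim\de .
\]
Define the parameters by $U_{c,p,\xi}=\hat g(\hat\xi)\cdot U_{0,\hat p,\hat\xi}$. Then $|c|\lesssim\de$ and $|p-\hat p|+|\xi-\hat\xi|\lesssim\de|\hat p|$. Each step is continuous in $u\in C^1$. By Morrey's inequality,
\[
|\phi|\lesssim\de|z-\hat\xi|^{3/4},\qquad|\na\phi|\lesssim|\na\hat g|+\de|z-\hat\xi|^{3/4}\frac\la{(\la+|z-\hat\xi|)^2}.
\]
The last term is $O(\de)$ in $L^8$, which proves \eqref{dec}.

At $t=0$ we have $|u_0-U_{c^0,p^0,\xi^0}|\lesssim\de|p^0|$ at the three points $\xi^0$ and $\xi^0\pm p^0$. Their images under $U_{c^0,p^0,\xi^0}$ are uniformly separated, and three values determine a M\"obius map. So the left side of \eqref{initial} is $\lesssim\de|p^0|+\max|\phi|$, with the maximum over these points. It is therefore $O(\de)$. Using this in the pointwise bound for $\phi$ gives \eqref{initial}.
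\end{proof}

Set
\[
Y(t,y)=\Big(\frac{2(p_j-\la_*)}{\la_*},\ \frac{\xi_j-q_j}\rho,\ \frac{c_j}{\de r^{1/2}}\Big)_{j\le k}\in\C^{3k}.
\]
By \eqref{initial}, $|Y(0,y)-y|\le1/4$ for small $\de$. The construction rests on the following a priori estimate.

\begin{prop}\label{prop-trap}
Let $\de$ be small and $t_1<\min(T,T_*(y))$. If $|Y|\le1$ on $[0,t_1]$ and $Y(t_1,y)=0$, then $|Y|\le1/2$ on $[0,t_1]$.
\end{prop}

In Subsections \ref{ss-err} and \ref{ss-red} we assume only that $|Y|\le1$ on $[0,t_1]$. All constants are independent of $t_1$ and $y$.

\subsection{Error estimates}\label{ss-err}
Fix $j$, translate $q_j$ to $0$, and drop the index. We have
\[
\la\sim\la_*\lesssim\de r^2/\ell,\qquad\log(1/\la)\lesssim\ell,\qquad|\xi|\le\rho\ll r,\qquad|c|\le\de r^{1/2}.
\]
A prime on a function denotes $d/d\ell=(T-t)\,d/dt$. Errors will be measured by
\[
\gamma=\de\ell_0^{-1/2}r^{1/4}.
\]
Since $r=e^{-(\ell-\ell_0)/2}$ and $\de r=e^{-\ell/2}$, for every $n$ we have
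\begin{equation}\label{elem}
\gamma\lesssim a_*\ell^{-1/2},\quad\de\gamma\lesssim a_*^2\ell^{-1/2},\quad\de^2r^{1/4}\le C_na_*\ell^{-n},\quad\int_{\ell_0}^\infty\ell\gamma\,d\ell\lesssim\de\ell_0^{1/2}.
\end{equation}

Let $U^0=U_{0,p,\xi}$. Then $|U^0-\e_3|\lesssim\la/(\la+|x-\xi|)$ and $|\na U^0|\sim\la/(\la+|x-\xi|)^2$. By \eqref{dec},
\begin{equation}\label{close}
|u-U^0|\lesssim\de(|x|+r)^{1/2},\qquad|\na(u-U^0)|\lesssim\de r^{1/2}|\na U^0|+|\na\phi|\quad\text{in }B_3 .
\end{equation}
For $n\in\R^3$ write $[n]=n^1+in^2$. Put $\pd=\pd_1-i\pd_2$ and $\bar\pd=\pd_1+i\pd_2$, and define
\[
\m=\bar\pd[u]-[b]=-[(u-\e_3)\times u_2].
\]
For $U^0$ this quantity is
\begin{equation}\label{m0}
\m^0=\frac{-4p\la^2}{(\la^2+|x-\xi|^2)^2},\qquad\int_{\R^2}\m^0=-4\pi p,\qquad\int_{\R^2}|\m^0||x|\lesssim\la\rho .
\end{equation}
Let $r\le R\le3$. By \eqref{dec} and H\"older's inequality,
\[
\int_{B_R}|\na u|\lesssim\la\ell+\de R^{7/4}\lesssim\de R^{7/4},\qquad\int_{B_R}|U^0-\e_3||\na\phi|\lesssim\de\la R^{3/4}.
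\]
Also $\int|U^0-\e_3||\na U^0|\lesssim\la$. Together with \eqref{close}, this yields
\begin{equation}\label{balls}
\int_{B_R}|\m-\m^0|\lesssim\de^2R^{9/4},\qquad\int_{B_R}|u-\e_3|\lesssim\de R^{5/2}.
\end{equation}

We next show that
\begin{equation}\label{global}
\|b-\de\e_1\|_{L^2(\Omega)}+\|v\|_{L^2(\Omega)}\lesssim\de\ell_0^{-1/2}.
\end{equation}
By \eqref{basic}, \eqref{m0} and \eqref{balls} at every $q_j$, we have $\int_\Omega|\m|\lesssim\de/\ell_0$. On $\pd\Omega$, $[u]=2w_0+O(\de^3)$. The divergence theorem and \eqref{data} give $\int_\Omega\bar\pd[u]=\de|\Omega|+O(\de/\ell_0)$. Hence $\int_\Omega[b]=\de|\Omega|+O(\de/\ell_0)$. On the other hand, \eqref{energy} gives $\int_\Omega(|b|^2+\epsilon_0^{-1}|v|^2)\le\de^2|\Omega|+C\de^4$. Expanding $|b-\de\e_1|^2$ proves \eqref{global}.

Finally, the horizontal part of \eqref{ut} reads, in $B_3$,
\begin{equation}\label{horiz}
\pd_t[u]=\pd([b]-\de)+\na\cdot O(\de|u-\e_3|)+O(\de^2|u-\e_3|).
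\end{equation}
So for smooth $\varphi(x,t)$ with compact spatial support in $B_1$,
\begin{equation}\label{weak}
\frac d{dt}\int([b]-\de+\m)\varphi=\int([b]-\de)(\pd_t+\Delta)\varphi+\int\m\,\pd_t\varphi+O\Big(\de\int|u-\e_3|\big(|\na^2\varphi|+|\na\varphi|\big)\Big).
\end{equation}

\subsection{Reduced equations for the parameter functions}\label{ss-red}
Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Let $G=G_{T-t}$ and $\langle g\rangle=\int_{\R^2}gG$. Define
\[
\hat b=\de\e_1+\eta(b-\de\e_1),\qquad\hat v=\eta\tilde v,\qquad A=[\langle\hat b\rangle]+\langle\eta\m\rangle,\qquad N=\max\Big(1,\max_{[0,t_1]}\frac{|A|}{a_*}\Big).
\]
We will show that $A$ and $p$ approximately solve $A'=-p/(T-t)$ and $\dot p=-A/\ell$. The pair $(a_*,\la_*)$ solves this system to leading order.

Below, Gaussian integrals are estimated by summing \eqref{balls} over dyadic annuli. We also use that $(\pd_t+\Delta)(\eta G)$ is bounded, and that $G\lesssim r^2$ for $|x|\ge1/2$.

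\begin{lemma}\label{lem-A}
We have $A(0)=\de+O(\de\ell_0^{-1/2})$, and
\begin{equation}\label{Aeq}
A=[\langle\hat b\rangle]+O(a_*\ell^{-1/2}),\qquad A'=-\frac p{T-t}+O(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{m0} and \eqref{balls}, $|\langle\eta\m\rangle|\lesssim\la r^{-2}+\de^2r^{1/4}$. With \eqref{global} this gives the first two claims. Now take $\varphi=\eta G$ in \eqref{weak} and multiply by $T-t$. The first term on the right is $O(r^2\de\ell_0^{-1/2})$ by \eqref{global}. The last is $O(\de^2r^{1/2})$ by \eqref{balls}. Since $\pd_tG(0,t)=1/(4\pi(T-t)^2)$ and $|\na(\eta\pd_tG)|\lesssim r^{-5}$, the middle term is
\[
-\frac p{T-t}+O\big(\la\rho r^{-3}+\de^2r^{1/4}\big).
\]
All these errors are $O(\gamma)$.
\end{proof}

The next lemma says that $b$ is almost constant at the parabolic scale. Put
\[
\mathsf V=\big\langle|\hat b-\langle\hat b\rangle|^2\big\rangle+\epsilon_0^{-1}\big\langle|\hat v-\langle\hat v\rangle|^2\big\rangle,\qquad\mathsf D=(T-t)\langle\eta\mathcal D\rangle .
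\]

\begin{lemma}\label{lem-var}
Let $\mathsf R=Na_*^2\ell^{-1/2}$ and $\ell_1=\ell(t_1)$. For $\ell_0\le\ell\le\ell_1$,
\[
\mathsf V(\ell)+\int_\ell^{\min(\ell+1,\ell_1)}\mathsf D(s)\,ds\lesssim\mathsf R(\ell).
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem-local}. Since $\|F\|_{L^1(B_3)}\lesssim\de^2$, estimates \eqref{hf} and \eqref{global} give, in $B_1$,
\[
|\tilde v|\lesssim\de,\qquad|\na(v-\tilde v)|+|f|+\|\tilde v\|_{L^2}\lesssim\de\ell_0^{-1/2},\qquad\|e-\de^2\|_{L^1}\lesssim\de^2\ell_0^{-1/2}.
\]
By \eqref{alg} and \eqref{dec}, $\chi F$ is a sum of a term $O(\de\la^{1/2})$ in $L^{4/3}$ and a term $O(\de^2)$ in $L^4$. The same is then true of $\Pi$. Therefore
\[
(T-t)\int(|F|+|\Pi|)|\na(\eta G)|\lesssim\de(\la/r)^{1/2}+\de^2r^{1/2}\lesssim\gamma .
\]
Let $\mathsf E=\de^2+\langle\eta(e-\de^2)\rangle$. Testing \eqref{vtilde} and \eqref{localenergy} with $\eta G$, we obtain
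\[
|\langle\hat v\rangle'|\lesssim\gamma,\qquad\mathsf E'+c_0\mathsf D\lesssim\de\gamma .
\]
Put $Z=\mathsf E-|A|^2-\epsilon_0^{-1}|\langle\hat v\rangle|^2$. By \eqref{Aeq} and \eqref{elem},
\begin{equation}\label{Zeq}
Z'+c_0\mathsf D\le C\mathsf R .
\end{equation}

We compare $Z$ with $\mathsf V$. First,
\[
\mathsf E-\big\langle|\hat b|^2+\epsilon_0^{-1}|\hat v|^2\big\rangle=\big\langle\eta(1-\eta)(|b-\de\e_1|^2+\epsilon_0^{-1}|\tilde v|^2)\big\rangle=O(\de\gamma).
\]
Second, $b\cdot u=0$ gives $|b^3|\lesssim\de|u-\e_3|$, so $\langle\hat b^3\rangle=O(\gamma)$. With \eqref{Aeq} we conclude that $|Z-\mathsf V|\lesssim\mathsf R$. The Gaussian Poincar\'e inequality gives
\[
\mathsf V\le2(T-t)\big\langle|\na\hat b|^2+\epsilon_0^{-1}|\na\hat v|^2\big\rangle\lesssim\mathsf D+\de\gamma .
\]
Thus \eqref{Zeq} implies $Z'+c_1Z\le C\mathsf R$ for some $c_1>0$. At $t=0$ we have $\mathsf V\lesssim\de^2/\ell_0$ by \eqref{global}, so $Z\le C\mathsf R$ there. As $\mathsf R$ is a constant multiple of $\ell^{-5/2}$, integration gives $Z\le C\mathsf R$ for all $\ell$. Hence $\mathsf V+|Z|\lesssim\mathsf R$. Integrating \eqref{Zeq} bounds the integral of $\mathsf D$.
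\end{proof}

Call $[s_1,s_2]\subset[0,t_1]$ a \emph{step} if $\ell(s_2)\le\ell(s_1)+1$. On a step each of $r,\rho,\ell,a_*,\la_*$ varies by a bounded factor. In estimates on a step we evaluate them at $s_1$.

\begin{lemma}\label{lem-flux}
On every step,
\[
p(s_1)-p(s_2)=(s_2-s_1)\frac{A(s_1)}\ell+O(N\la_*\ell^{-1/5}).
\]
\end{lemma}

\begin{proof}
Use in \eqref{weak} the time-independent function $\varphi=\Delta^{-1}(\theta_r-\theta_\rho)$. It is supported in $B_{r/2}$ and satisfies
\[
\varphi(0)=\frac1{2\pi}\log\frac r\rho=\frac\ell{4\pi}+O(\log\ell),\quad|\varphi|\lesssim\ell,\quad\|\varphi\|_{L^2}\lesssim r,\quad|\na^i\varphi|\lesssim(|x|+\rho)^{-i}\ \ (i=1,2).
\]
By \eqref{close}, the last term of \eqref{weak} is $\lesssim\de\la/\rho+\de^2r^{1/2}\ell\lesssim a_*/\ell$. Hence
\begin{equation}\label{stepid}
\Big[\int([b]+\m)\varphi\Big]_{s_1}^{s_2}=\int_{s_1}^{s_2}\!\!\int[b](\theta_r-\theta_\rho)\,dx\,dt+O(r^2a_*/\ell).
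\end{equation}
By \eqref{m0}, \eqref{balls} and \eqref{elem}, throughout the step
\[
\int\m\varphi=-\ell p+O\big(\la\log\ell+\ell\de^2r^{9/4}\big)=-\ell p+O(r^2a_*\ell^{-1/5}).
\]
On $B_{r/2}$ we have $\eta=1$ and $G\sim r^{-2}$. Lemmas \ref{lem-A} and \ref{lem-var} therefore give
\[
\big\|[b](t)-A(s_1)\big\|_{L^2(B_{r/2})}\lesssim Nra_*\ell^{-1/4}.
\]
It follows that
\[
\Big[\int[b]\varphi\Big]_{s_1}^{s_2}=O(Nr^2a_*\ell^{-1/4}),\qquad\int[b]\theta_r=A(s_1)+O(Na_*\ell^{-1/4}).
\]

It remains to estimate $\int[b]\theta_\rho$. On $B_\la(\xi)$ we have $\la^{-1}\lesssim|\na u|+|\na\phi|$. So the mean of $|b|$ over this ball is
\[
\lesssim\big\||\na u||b|\big\|_{L^2(B_\la(\xi))}+\de\|\na\phi\|_{L^2(B_\la(\xi))}\lesssim\mathsf D^{1/2}+\de^2\la^{3/4}.
\]
Apply Poincar\'e's inequality on dyadic annuli and then the Cauchy--Schwarz inequality. The means of $|b|$ over $B_\la(\xi)$ and $B_{2\rho}(\xi)$ differ by at most $C(\log(\rho/\la))^{1/2}\|\na b\|_{L^2(B_{2\rho}(\xi))}$. Since $\rho/\la\lesssim\ell^3$ and $\supp\theta_\rho\subset B_{2\rho}(\xi)$, Lemma \ref{lem-var} yields
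\[
\int_{s_1}^{s_2}\Big|\int[b]\theta_\rho\Big|\,dt\lesssim Nr^2a_*\ell^{-1/4}(\log\ell)^{1/2}\lesssim Nr^2a_*\ell^{-1/5}.
\]
Insert these bounds in \eqref{stepid} and divide by $\ell$.
\end{proof}

We now solve the reduced equations.

\begin{lemma}\label{lem-ode}
For small $\de$ we have $N\le2$, and on $[0,t_1]$
\begin{gather}
p(t)=p(t_1)+(t_1-t)\frac{A(t)}\ell+O(\la_*\ell^{-1/5}),\label{peq}\\
A=a_*\big(1+O(\ell_0^{-1/5})\big),\label{Asol}\\
|\xi(t)-\xi(t_1)|\lesssim\de r^2,\qquad|c(t)-c(t_1)|\lesssim\de r^{1/2}\ell_0^{-1/32}.\label{xic}
\end{gather}
\end{lemma}

\begin{proof}
Cut $[t,t_1]$ into steps on which $\ell$ increases by $1$, except possibly the last. The $n$th step has length $\lesssim e^{-n}(T-t)$. By \eqref{Aeq}, $|(A/\ell)'|\lesssim Na_*\ell^{-3/2}$. Summing Lemma \ref{lem-flux} gives \eqref{peq} with an extra factor $N$ in the error.

Let $\vartheta=(T-t_1)/(T-t)=e^{\ell-\ell_1}$. Then $|p(t_1)|\lesssim\vartheta\la_*(t)$, and \eqref{Aeq} gives
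\begin{equation}\label{lA}
(\ell A)'=A-\frac{\ell p}{T-t}+O(\ell\gamma)=O\big(Na_*(\ell^{-1/5}+\vartheta)+\ell\gamma\big).
\end{equation}
We have $\int_{\ell_0}^\infty a_*\ell^{-1/5}d\ell=5\de\ell_0^{4/5}$ and $\int_{\ell_0}^{\ell_1}a_*\vartheta\,d\ell\le\de$. By \eqref{elem} and the value of $A(0)$, it follows that $|\ell A-\de\ell_0|\lesssim N\de\ell_0^{4/5}$. That is, $|A/a_*-1|\lesssim N\ell_0^{-1/5}$. So $N\le2$ for small $\de$, and \eqref{peq} and \eqref{Asol} follow.

For $\xi$, consider on a step the moment $\mathsf M=\int\J\,x\,\eta(2x/r)\,dx$. By \eqref{Jt} and \eqref{weitz},
\[
|\dot{\mathsf M}|\lesssim\|\pd_tu\|_{L^2(B_{r/2})}\lesssim\mathsf D^{1/2}+\de .
\]
By Lemma \ref{lem-var}, $\mathsf M$ changes by $O(\de r^2)$ on the step. From \eqref{close} we get
\[
\int\J\,\eta(2x/r)=4\pi+O(\de r^{1/2}),\qquad\int_{B_r}|\na u|^2|x-\xi|\lesssim\la+\de^2r^{5/2}.
\]
Since $|\xi|\le\rho$, this gives $\mathsf M=4\pi\xi+O(\de r^2)$. Summing over steps proves the bound for $\xi$.

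For $c$, let $r\le s\le1$ or $s=\ell_0^{-1/8}$. By \eqref{dec},
\[
\int[u]\theta_s=[S(c)]+O(\la/s+\de s^{3/4}).
\]
By \eqref{horiz}, \eqref{balls} and \eqref{global}, for fixed $s$,
\[
\Big|\frac d{dt}\int[u]\theta_s\Big|\lesssim\min\big\{\de s^{-1},\ \de\ell_0^{-1/2}s^{-2}+\de^2s^{-3}\big\}.
\]
Taking $s=r$ on each step and summing gives $|c(t)-c(t_1)|\lesssim\de r^{3/4}$. Taking $s=\ell_0^{-1/8}$ on all of $[t,t_1]$ gives $|c(t)-c(t_1)|\lesssim\de\ell_0^{-3/32}$. The geometric mean of these bounds, with weights $2/3$ and $1/3$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-trap}]
Here $p(t_1)=\la_*(t_1)$ and $\xi(t_1)=c(t_1)=0$. By \eqref{peq} and \eqref{Asol},
\[
\frac p{\la_*}-1=e^{\ell-\ell_1}\Big(\frac{\ell^2}{\ell_1^2}-1\Big)+O(\ell_0^{-1/5})=O(\ell_0^{-1/5}).
\]
With \eqref{xic} this gives $|Y|\lesssim\ell_0^{-1/32}$, which tends to $0$ as $\de\to0$.
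\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Fix a sufficiently small $\de$.

\smallskip
\noindent\emph{Continuation.} It is impossible that $T_*(y)<T$ and $|Y(\cdot,y)|\le1$ on $[0,T_*(y))$. Indeed, the $\la_j$ would then be bounded below, so $\na u$ would be bounded in $L^8(B_3(q_j))$ by \eqref{dec}. In view of \eqref{basic}, Lemma \ref{lem-reg} with $\Sigma=\emptyset$ would extend the solution.

\smallskip
\noindent\emph{Choice of the data.} Fix $t_1<T$. The set
\[
\mathcal O=\big\{(s,y):\ 0\le s\le t_1,\ |y|<1,\ s<T_*(y),\ |Y(t,y)|<1\text{ for all }t\le s\big\}
\]
is bounded and relatively open in $[0,t_1]\times\C^{3k}$, and $Y$ is continuous on it. We claim that the zero set of $Y$ in $\mathcal O$ is compact.

By Proposition \ref{prop-trap}, every zero $(s,y)$ satisfies $|Y(\cdot,y)|\le1/2$ on $[0,s]$, and hence $|y|\le3/4$. If $(s,y)$ is a limit of zeros, then $|Y(t,y)|\le1/2$ for $t<\min(s,T_*(y))$. The continuation property gives $T_*(y)>s$. So $(s,y)$ is a zero in $\mathcal O$, as claimed.

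By the general homotopy invariance of the Brouwer degree, the degree of $Y(s,\cdot)$ at $0$ on the slice $\mathcal O_s$ is independent of $s$. At $s=0$ it equals $1$, by excision and $|Y(0,y)-y|\le1/4$. Thus $Y(t_1,\cdot)$ has a zero in $\mathcal O_{t_1}$. Let $t_1\to T$ and take a limit point $y$ of these zeros. Using the continuation property again, we get $T_*(y)\ge T$ and $|Y(\cdot,y)|\le1/2$ on $[0,T)$.

\smallskip
\noindent\emph{The rate.} For this solution Lemma \ref{lem-ode} holds for every $t_1<T$. Let $t_1\to T$ in \eqref{peq}, \eqref{xic} and \eqref{lA}. We obtain $|\xi_j-q_j|\lesssim T-t$ and
\[
p_j=\frac{(T-t)A_j}\ell+O(\la_*\ell^{-1/5}),\qquad(\ell A_j)'=O\big(\de\ell_0\ell^{-6/5}+\ell\gamma\big).
\]
The last bound is integrable in $\ell$. So $\ell A_j$ has a limit $L_j$, which is nonzero by \eqref{Asol}. Since $\ell/|\log(T-t)|\to1$,
\[
p_j(t)=L_j\frac{T-t}{|\log(T-t)|^2}(1+o(1)).
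\]

\smallskip
\noindent\emph{The profile and the velocity.} By \eqref{basic} and \eqref{dec}, Lemma \ref{lem-reg} applies with $\Sigma=\{q_1,\dots,q_k\}$. Hence $v$ is bounded in $\Omega\times(0,T)$, and $u(t)$ converges to a map $u_*$ in $C^1_{loc}(\bar\Omega\setminus\Sigma)$. In $B_3(q_j)$ the remainder $\phi_j$ is bounded in $W^{1,8}$ and converges to $u_*-\e_3$ in $C^1$ away from $q_j$. It therefore converges in $H^1\cap L^\infty$, and $u_*\in W^{1,8}(\Omega)\subset C(\bar\Omega)$.

Write $-\bar L_j=\kappa_je^{i\omega_j}$ with $\kappa_j>0$. Since $c_j\to0$, we have
\[
U_{c_j,p_j,\xi_j}-S\big(e^{-i\omega_j}\la_j/(z-\xi_j)\big)\to0\quad\text{in }H^1(\Omega)\cap L^\infty(\Omega).
\]
Finally replace $(u^1,u^2,u^3)$ by $(u^1,-u^2,u^3)$. This preserves \eqref{LCF} and turns the last profile into $Q_{\omega_j}W((x-\xi_j)/\la_j)$. We have proved \eqref{expansion}. The convergence of measures follows from $\int_{\R^2}|\na W|^2=8\pi$. \qed

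\end{document}
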